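\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\eqd}{\stackrel{\mathrm{law}}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A dimension-free Skorokhod embedding for simple symmetric random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple symmetric random walk on $\bZ$ can be stopped, with randomization and in a uniformly integrable way, at any centered law on $\bZ$. For a walk with $d\ge2$ independent coordinates this fails. We show that a fixed number of walks is enough in every dimension, and we find the time they need. There is a universal $k$ such that every centered law on $(2\bZ)^d$ with finite variance is the law of a sum of $k$ suitably coupled stopped walks. For each $r\ge1$, the least $L^r$ norm of the stopping times is determined, up to constants depending only on $r$, by the best decomposition of the law into bounded subgaussian pieces. This order is attained by times which are independent of the walks they stop. It cannot always be attained with two walks.
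\end{abstract}

\section{Introduction}

The Skorokhod embedding problem (SEP) asks for a stopping time at which a given process has a given law; see \citet{Obloj} for a survey. For the simple symmetric random walk on $\bZ$, every centered law has a uniformly integrable embedding once randomization is allowed, and the expected stopping time is the variance of the law. \citet{HHOZ} gave two explicit embeddings of this kind, one of which tosses a coin whose bias depends only on the current position. Later work treats a finite horizon \citep{HOZ}, biased walks \citep{HZ}, and the reduction of randomized stopping times to Markovian ones \citep{Sokolov}.

We ask what remains of this picture when the gambler plays at $d$ tables at once, and $d$ may be arbitrarily large. Which laws can be reached, and how long does it take?

We first fix notation. A \emph{sign vector} is a uniform element of $\{-1,1\}^d$. A \emph{walk} is a process $S_t=\xi_1+\dots+\xi_t$ with independent sign vectors $\xi_t$, so its coordinates are $d$ independent simple symmetric random walks. A \emph{stopped walk} is a pair $(S,\tau)$ such that, for some filtration $(\cF_t)$, the walk $S$ is adapted, $\xi_{t+1}$ is independent of $\cF_t$, and $\tau$ is a finite stopping time. Thus randomization is allowed. We call $\tau$ \emph{blind} if it is independent of $S$; such a time can be produced by coins whose bias depends only on $t$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $\|\cdot\|_r$ for the $L^r$ norm. We write $X\cx Y$ if $\bE f(X)\le \bE f(Y)$ for every convex $f:\bR^d\to\bR$. The letters $C,C_1,C_2,\dots$ denote universal constants, and $C(r)$ depends only on $r$. None of them depends on $d$.

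For $d\ge2$, one walk reaches few laws. The product of two different coordinates of $S$ is a martingale, so $S_\tau$ has uncorrelated coordinates whenever $\bE\tau<\infty$, and further harmonic functions give further constraints. The potential-theoretic criterion of \citet{Rost} describes the laws that can be reached, and multidimensional work such as \citet{GKP} and \citet{GOZ} starts from targets satisfying a condition of this type. To reach general targets, \citet{EMZ} replace the given process by a martingale with a controlled matrix volatility.

We keep the process, and allow instead a bounded number of copies of it. Given a centered random vector $X$ in $\bZ^d$, we look for stopped walks $(S^i,\tau_i)$, coupled in any way and each with its own filtration, such that
\begin{equation}\label{eq:SEP}
S^1_{\tau_1}+\dots+S^k_{\tau_k}\eqd 2X .
\end{equation}
The factor $2$ is there because all coordinates of a walk have the same parity.

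Our main result, Theorem~\ref{thm:main} in Section~\ref{se:general}, solves \eqref{eq:SEP} with a universal $k$ for every $X$ of finite variance, and identifies the optimal stopping times up to constants in every $L^r$. The variance, which governs the time in dimension one, is replaced by a random subgaussian variance of $X$. The lower bound holds for all randomized stopping rules, even if equality in \eqref{eq:SEP} is relaxed to convex domination. The upper bound is attained by blind rules. The construction rests on Theorem~\ref{thm:bounded} in Section~\ref{se:bounded}, which characterizes, up to constants, the laws that can be reached at a deterministic time. Section~\ref{se:examples} contains examples, one of which shows that $k\ge3$ is necessary for Theorem~\ref{thm:main}.

The closest earlier results concern Gaussian vectors at a fixed time. \citet{vH} showed that a centered subgaussian vector is dominated in convex order by a multiple of a standard Gaussian vector; \citet{ST} gave a short proof. \citet{HST} deduced that, after scaling, it is a sum of three standard Gaussian vectors. Theorem~\ref{thm:bounded} is an analogue for coin tosses, and we use their martingale coupling in its proof. Rounding their Gaussian vectors does not give our result, because a standard Gaussian vector has coordinates of size $\sqrt{\log d}$, which a walk cannot reach in bounded time. The step that overcomes this is Lemma~\ref{lem:split}, which splits a bounded martingale into a fixed number of vectors with bounded independent coordinates.

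\section{Embedding at a deterministic time}\label{se:bounded}

For a random vector $Z$, not necessarily centered, let
\[
\|Z\|_\psi:=\sup_{|\theta|=1}\ \sup_{p\ge2}\ p^{-1/2}\|\ip{\theta}{Z}\|_p .
\]
This is a norm, and $|\bE Z|/\sqrt2\le\|Z\|_\psi\le\operatorname{ess\,sup}|Z|$. A mixture of laws of norm at most $s$ has norm at most $s$. We also use two standard facts \citep[Section~2.5]{Vershynin}:
\begin{align}
\bE Z=0\quad&\Longrightarrow\quad \bE e^{\ip{\theta}{Z}}\le e^{C\|Z\|_\psi^2|\theta|^2}\ \text{ for all }\theta,\label{eq:psi1}\\
\bE e^{\ip{\theta}{Z}}\le e^{\lambda+s^2|\theta|^2}\ \text{ for all }\theta\quad&\Longrightarrow\quad\|Z\|_\psi\le Cs(1+\sqrt\lambda).\label{eq:psi2}
\end{align}
The second follows from the Chernoff bound $\bP(|\ip{\theta}{Z}|>2s(\sqrt\lambda+t))\le2e^{-t^2}$ for $|\theta|=1$.

\begin{theorem}\label{thm:bounded}
There is a universal integer $k_0$ with the following property. Let $d,n\ge1$ and let $X$ be a centered random vector in $\bZ^d$ with
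\begin{equation}\label{eq:hyp}
|X|_\infty\le n\ \text{ a.s.},\qquad \|X\|_\psi^2\le n .
\end{equation}
Then there are walks $S^1,\dots,S^{k_0}$ on a common probability space such that $S^1_n+\dots+S^{k_0}_n\eqd 2X$.
\end{theorem}

Both conditions are necessary up to constants. Indeed, the conclusion and Khintchine's inequality give $|X|_\infty\le k_0n$ and $\|X\|_\psi^2\le k_0^2n$.

\subsection{Proof of Theorem \ref{thm:bounded}}

We use the following four results.
\begin{itemize}
\item[(A)] \citep{BL} Let $\xi$ be a sign vector and $G$ a standard Gaussian vector in $\bR^N$. Every nonempty bounded $T\subset\bR^N$ is contained in a sum $T_1+T_2$ with
\[
\sup_{t\in T_1}\sum_j|t_j|+\bE\sup_{t\in T_2}\ip{t}{G}\le C\,\bE\sup_{t\in T}\ip{t}{\xi}.
\]
\item[(B)] \citep{Talagrand} If $Z$ is centered, then $\bE\sup_{t\in T}\ip{t}{Z}\le C\|Z\|_\psi\,\bE\sup_{t\in T}\ip{t}{G}$ for every nonempty $T\subset\bR^N$.
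\item[(C)] \citep[Proposition~3.3]{HST} Let $Z'$ be centered with finitely many values, let $U$ be centered with a density, and suppose $Z'\cx(1-\epsilon)U$ for some $\epsilon\in(0,1)$. Then there is a coupling with $\bE[U\mid Z']=Z'$ in which each conditional law of $U$ given $Z'$ has, with respect to the law of $U$, a density that is a smooth log-concave function on $\bR^N$.
\item[(D)] \citep{Caffarelli} A law with a log-concave density with respect to the standard Gaussian law is the image of the latter under a $1$-Lipschitz map.
\end{itemize}
We also need the next lemma, whose proof is given in Section~\ref{se:split}. The sine of a vector is taken coordinatewise, and $\|\cdot\|$ applied to a matrix is the operator norm.

\begin{lemma}\label{lem:split}
Let $W$ be a standard Brownian motion in $\bR^N$ and let $Y_t=\int_0^t\Gamma_s\,dW_s$, $t\in[0,1]$, where $\Gamma$ is a progressively measurable $N\times N$ matrix process. Suppose $\|\Gamma_t\|\le1$ and $|Y_t|_\infty\le2$ for all $t$. Then there are standard Gaussian vectors $G^1,\dots,G^{2000}$ in $\bR^N$, on a common probability space, such that
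\[
Y_1\eqd\kappa\sum_{i=1}^{2000}\sin\big(G^i/\sqrt{20}\big),\qquad \kappa:=\sqrt{20}\,e^{1/40}<5 .
\]
\end{lemma}

By an \emph{unbiased rounding} of a real number $y$ we mean a random element of $\{\lfloor y\rfloor,\lceil y\rceil\}$ with mean $y$.

\medskip\noindent\emph{Step 1: reduction to a single step.}
Given an integer $x$ with $|x|\le n$, put $R_n=x$. For $m=n,\dots,1$, let $\eta_m$ be an unbiased rounding of $R_m/m$ and put $R_{m-1}=R_m-\eta_m$. By induction $|R_m|\le m$. Hence $\eta_m\in\{-1,0,1\}$ and $\sum_m\eta_m=x$. For $\theta\in\bR^n$ let $\bar\theta_m=(\theta_1+\dots+\theta_m)/m$. Telescoping gives
\begin{align*}
\ip{\theta}{\eta}&=\bar\theta_nx+\sum_{m=2}^n(\theta_m-\bar\theta_{m-1})\Big(\eta_m-\frac{R_m}{m}\Big),\\
|\theta|^2&=n\bar\theta_n^2+\sum_{m=2}^n\frac{m-1}{m}(\theta_m-\bar\theta_{m-1})^2 .
\end{align*}
By Hoeffding's lemma, applied to one rounding at a time, $\bE e^{\ip{\theta}{\eta}}\le e^{\bar\theta_nx+|\theta|^2/4}$.

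Apply this to each coordinate of $X$, independently given $X$. We obtain $Z=(Z^{(1)},\dots,Z^{(n)})\in\{-1,0,1\}^N$, where $N=nd$, with $Z^{(1)}+\dots+Z^{(n)}=X$. It is centered, and \eqref{eq:psi1}, \eqref{eq:hyp} and the inequality $n\bar\theta_n^2\le|\theta|^2$ give $\bE e^{\ip{\theta}{Z}}\le e^{C|\theta|^2}$ for $\theta\in\bR^N$. So $\|Z\|_\psi\le C$. A sign vector in $\bR^{nd}$ is the list of the first $n$ steps of a walk. It therefore suffices to write $2Z$ as a sum of $k_0$ sign vectors in $\bR^N$.

\medskip\noindent\emph{Step 2: $Z\cx K\xi$ for a universal integer $K$.}
This is the tensorization argument of \citet{ST}, applied to (A). Let $\bar Z$ and $\bar\xi$ be the vectors in $\bR^{Nm}$ formed by $m$ independent copies of $Z$ and of $\xi$. Then $|\bar Z|_\infty\le1$ and $\|\bar Z\|_\psi\le C$, uniformly in $m$. Every seminorm $g$ on $\bR^{Nm}$ is the support function of a bounded set, so (A) and (B) give $\bE g(\bar Z)\le C_1\bE g(\bar\xi)$.

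Let $f$ be convex and let $a>\bE f(\xi)\ge f(0)$. The set
\[
D=\Big\{(x_1,\dots,x_m):\ \sum_{l}f(x_l)\le am,\ \ \sum_{l}f(-x_l)\le am\Big\}
\]
is a closed, convex, symmetric neighbourhood of $0$. Let $g$ be its gauge. By the law of large numbers, $\bP(g(\bar\xi)\le1)\to1$ as $m\to\infty$. By the Kahane and Paley--Zygmund inequalities, $\bP(g(\bar\xi)\ge\frac12\bE g(\bar\xi))\ge1/C$. Hence $\bE g(\bar\xi)\le2$ for large $m$. With $K=\lceil4C_1\rceil$, Markov's inequality gives $\bP(\bar Z/K\in D)\ge\frac12$. The law of large numbers now yields $\bE f(Z/K)\le a$, which proves the claim.

\medskip\noindent\emph{Step 3: a sum of vectors with independent coordinates.}
Call a random vector a \emph{product vector} if its coordinates are independent, centered, and lie in $[-1,1]$. Let $U$ be the product vector whose coordinates have density proportional to $e^{-u^2/2}$ on $[-1,1]$. Then $\bE|U_1|\ge1-e^{-1/2}>1/3$, and conditioning on the signs of the coordinates shows that $\xi/3\cx U$. Thus $Z':=Z/(4K)\cx\frac34U$.

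Couple $Z'$ and $U$ as in (C), and fix a value $z$ of $Z'$. By (D), the conditional law of $U$ is that of $\Psi(W_1)$ for a $1$-Lipschitz map $\Psi$. Consider the martingale $Y_t=\bE[\Psi(W_1)\mid W_t]-z$. It starts at $0$ and satisfies $|Y_t|_\infty\le2$. By It\^o's formula its volatility is the derivative of a Gaussian smoothing of $\Psi$, so it has norm at most $1$. We apply Lemma~\ref{lem:split} for each $z$. On an extension of the probability space,
\[
Z'=U-\kappa\sum_{i=1}^{2000}\sin\big(G^i/\sqrt{20}\big),
\]
where each $G^i$ is standard Gaussian given $Z'$, and hence also unconditionally. Each $-(\kappa/5)\sin(G^i/\sqrt{20})$ is a product vector. Repeating terms, we get
\[
2Z=8KZ'=U^1+\dots+U^{k_0},\qquad k_0:=8K\cdot10001,
\]
with product vectors $U^i$. Note that $k_0$ is even.

\medskip\noindent\emph{Step 4: rounding to signs.}
For each coordinate $j$, the point $(U^i_j)_{i\le k_0}$ lies in the polytope $\{u\in[-1,1]^{k_0}:\sum_iu_i=2Z_j\}$. At a vertex of this polytope at least $k_0-1$ entries are $\pm1$. The remaining entry is then an odd integer, so it is $\pm1$ too. Given all the $U^i$, choose a random vertex $(\xi^i_j)_{i\le k_0}$ with mean $(U^i_j)_{i\le k_0}$, independently for different $j$. Then $\sum_i\xi^i=2Z$, and for each $i$ and each $s\in\{-1,1\}^N$,
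\[
\bP(\xi^i=s)=\bE\prod_{j=1}^N\frac{1+s_jU^i_j}{2}=2^{-N}.
\]
So every $\xi^i$ is a sign vector.\qed

\subsection{Proof of Lemma \ref{lem:split}}\label{se:split}

Put $q=2000$ and $T=1/20$. After replacing $Y_t$ by $\sqrt T\,Y_{t/T}$, and rescaling $W$ and $\Gamma$ accordingly, we may assume that time runs over $[0,T]$, that $\|\Gamma_t\|\le1$ and that $|Y_t|_\infty\le1$. We will construct standard Brownian motions $\phi^1,\dots,\phi^q$ in $\bR^N$ such that $e^{T/2}\sum_i\sin\phi^i(T)$ is arbitrarily close to $Y_T$ in probability.

For each coordinate $j$, think of $\phi^1_j,\dots,\phi^q_j$ as $q$ particles on a circle. The sum of their sines can be steered as long as enough of their cosines are large. This has to hold in all $N$ coordinates at once, so a small probability of failure in each coordinate would not do. We prevent failure by making the noise orthogonal to the vector of positions whenever that vector is large. Its squared length then grows at a bounded deterministic rate. Similar linear constraints on the noise are used in discrepancy theory \citep{LM,BDG}. Here we must also keep each $\phi^i$ an exact Brownian motion.

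\medskip\noindent\emph{Step 1: the constraints in one coordinate.}
For $x\in[-\pi,\pi)^q$ let $a=(\cos x_i)_{i\le q}$. Call $x$ \emph{good} if
\[
|x|^2\le400\qquad\text{and}\qquad\Big|\sum_i\sin x_i\Big|\le2 .
\]
For good $x$ we have $|a|^2\ge q-|x|^2\ge1600$. We define an orthogonal projection $P=P(x)$ of $\bR^q$ and a vector $c=c(x)\in\bR^q$ as follows.
\begin{itemize}
\item If $x$ is not good, $P=I$ and $c=0$.
\item If $x$ is good and $|x|^2<200$, $P$ projects onto $a^\perp$ and $c=a/|a|^2$.
\item If $x$ is good and $|x|^2\ge200$, $P$ projects onto $\{a,x\}^\perp$ and $c=a'/|a'|^2$, where $a'$ is the component of $a$ orthogonal to $x$.
\end{itemize}
In the third case, the inequality $|u\cos u-\sin u|\le u^2/2$ gives
\[
|\ip{a}{x}|\le2+\tfrac12|x|^2\le|x|^2\le\tfrac12|a|\,|x| .
\]
Hence $|a'|^2\ge1200$, and the Gram matrix of $a/|a|$ and $x/|x|$ has eigenvalues at least $\frac12$. It follows that
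\[
1-P_{ii}\le2\Big(\frac{a_i^2}{|a|^2}+\frac{x_i^2}{|x|^2}\Big)\le2\Big(\frac1{1600}+\frac{\pi^2}{200}\Big)<\frac1{10}.
\]
The other two cases are immediate, and so for all $x$ and $i$,
\begin{equation}\label{eq:small}
0\le1-P_{ii}\le\tfrac1{10},\qquad c_i^2\le\tfrac1{10}.
\end{equation}
Moreover, for good $x$,
\begin{equation}\label{eq:orth}
Pa=0,\quad\ip{a}{c}=1;\qquad\text{and}\quad Px=0,\quad\ip{x}{c}=0\quad\text{if }|x|^2\ge200 .
\end{equation}

\medskip\noindent\emph{Step 2: restoring the covariance.}
Given $x^1,\dots,x^N\in[-\pi,\pi)^q$, define diagonal $N\times N$ matrices
\[
P^{il}=\operatorname{diag}\big(P_{il}(x^j)\big)_{j\le N},\qquad\Lambda^i=\operatorname{diag}\big(c_i(x^j)\big)_{j\le N}.
\]
We claim that for every matrix $H$ with $\|H\|\le1$ there are positive definite matrices $D^1,\dots,D^q$, depending measurably on the data, such that
\begin{equation}\label{eq:cov}
\Lambda^iHH^\top\Lambda^i+\sum_{l=1}^qP^{il}D^lP^{il}=I,\qquad i=1,\dots,q .
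\end{equation}
Equip $q$-tuples of symmetric matrices with the norm $\|D\|=\max_l\|D^l\|$, and let $(\cA D)^i=\sum_lP^{il}D^lP^{il}$. Since each $P(x^j)$ is a projection, $\sum_l(P^{il})^2=P^{ii}$. By \eqref{eq:small},
\[
\Big\|\sum_{l\ne i}P^{il}D^lP^{il}\Big\|\le\|D\|\,\big\|P^{ii}-(P^{ii})^2\big\|\le\tfrac1{10}\|D\|,
\]
and $\|P^{ii}D^iP^{ii}-D^i\|\le\frac2{10}\|D\|$. So $\cA$ is within $3/10$ of the identity map, and $\|\cA^{-1}\|\le10/7$. Thus \eqref{eq:cov} has a unique solution $D$. With $\mathbf I=(I,\dots,I)$, it satisfies
\[
\big(\cA(D-\mathbf I)\big)^i=(I-P^{ii})-\Lambda^iHH^\top\Lambda^i .
\]
This is a difference of two positive semidefinite matrices of norm at most $1/10$. Hence $\|D-\mathbf I\|\le1/7$, which proves the claim.

\medskip\noindent\emph{Step 3: the particles.}
Divide $[0,T]$ into $m$ equal intervals. Let $W^1,\dots,W^q$ be independent standard Brownian motions in $\bR^N$, independent of the filtration carrying $W$ and $\Gamma$. Start from $\phi^i(0)=0$. At the left end of each interval, let $x^j\in[-\pi,\pi)^q$ be the value of $(\phi^i_j)_{i\le q}$ modulo $2\pi$. Keep $P^{il}$ and $\Lambda^i$ fixed at the corresponding values during the interval, and set
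\[
d\phi^i=e^{-t/2}\Lambda^i\Gamma_t\,dW+\sum_{l=1}^qP^{il}(D^l_t)^{1/2}\,dW^l ,
\]
where $D_t$ solves \eqref{eq:cov} with $H=e^{-t/2}\Gamma_t$. By \eqref{eq:cov} and L\'evy's theorem, each $\phi^i$ is a standard Brownian motion in $\bR^N$.

Let $\sigma$ be the first grid time at which some $x^j$ is not good, with $\sigma=\infty$ if there is none. We let $m\to\infty$ with $N$ fixed. Write $\underline s$ for the last grid time not exceeding $s$. Before $\sigma$, the first part of \eqref{eq:orth} says that $\sum_i\cos\phi^i_j(\underline s)\,d\phi^i_j(s)=e^{-s/2}\,d(Y_s)_j$. By It\^o's formula, for $t\le\sigma\wedge T$,
\begin{equation}\label{eq:track}
e^{t/2}\sum_i\sin\phi^i_j(t)-(Y_t)_j=\sum_i\int_0^te^{s/2}\big(\cos\phi^i_j(s)-\cos\phi^i_j(\underline s)\big)\,d\phi^i_j(s).
\end{equation}
Each integral has variance at most $e^TT^2/m$. By Doob's inequality, the right side tends to $0$ in probability, uniformly on $[0,T]$.

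Next fix $j$, and let $\Delta\in\bR^q$ denote the increment of $(\phi^i_j)_{i\le q}$ over a grid interval. Reduction to $[-\pi,\pi)$ does not increase absolute values, so the new value of $|x^j|$ is at most $|x^j+\Delta|$. If $x^j$ is good and $|x^j|^2\ge200$, the second part of \eqref{eq:orth} gives $\ip{x^j}{\Delta}=0$, and $|x^j|^2$ increases by at most $|\Delta|^2$. Starting from the last grid time at which $|x^j|^2<200$, we find that at every grid time up to and including $\sigma\wedge T$,
\begin{equation}\label{eq:confine}
|x^j|^2\le\big(\sqrt{200}+\max|\Delta|\big)^2+\sum|\Delta|^2 .
\end{equation}
The maximum and the sum run over all $m$ intervals. Since each $\phi^i_j$ is a Brownian motion, the right side tends in probability to $200+qT=300$.

By \eqref{eq:track}, \eqref{eq:confine} and $|Y_t|_\infty\le1$, with probability tending to one all the $x^j$ are good at time $\sigma\wedge T$. On this event $\sigma=\infty$. Hence $e^{T/2}\sum_i\sin\phi^i(T)-Y_T\to0$ in probability. The marginal laws of $(Y_T,\phi^1(T),\dots,\phi^q(T))$ do not depend on $m$, so the joint laws have a weak limit point. Under it, each $\phi^i(T)$ is $N(0,TI)$ and $Y_T=e^{T/2}\sum_i\sin\phi^i(T)$ a.s. Undoing the scaling gives the lemma.\qed

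\section{Embedding with stopping times of optimal order}\label{se:general}

We now let the number $n$ in \eqref{eq:hyp} be random. Let $X$ be a random vector in $\bR^d$. A positive integer-valued random variable $V$, defined on the same space, is a \emph{clock} for $X$ if, whenever $\bP(V=v)>0$,
\begin{equation}\label{eq:clock}
|X|_\infty\le v\ \text{ a.s.}\quad\text{and}\quad\|X\|_\psi^2\le v\qquad\text{under }\bP(\,\cdot\mid V=v).
\end{equation}
The conditional laws need not be centered. For a law $\mu$ and $r\ge1$, let
\[
v_r(\mu):=\inf\big\{\|V\|_r:\ X\sim\mu\text{ and $V$ is a clock for }X\big\}.
\]
This quantity involves only linear functionals of $X$ on the pieces of a decomposition of $\mu$. For $X$ in $\bZ^d$, the variable $1\vee|X|^2$ is always a clock, and every clock satisfies $\bE|X|^2\le2d\,\bE V$. So $v_1(\mu)$ is finite exactly when $\mu$ has finite variance. It can, however, be smaller than $\bE|X|^2$ by a factor of order $d$.

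\begin{theorem}\label{thm:main}
Let $k=2k_0$, let $d\ge1$, and let $X\sim\mu$ be a centered random vector in $\bZ^d$.
\begin{itemize}
\item[(i)] For every integrable clock $V$ for $X$, there are stopped walks $(S^i,\tau_i)$, $i\le k$, which solve \eqref{eq:SEP}. The times $\tau_i$ are blind and identically distributed, and
\[
\|\tau_i\|_r\le C\|V\|_r\qquad\text{for all }r\ge1 .
\]
\item[(ii)] Let $(S^i,\tau_i)$, $i\le m$, be any stopped walks with $\bE\tau_i<\infty$, coupled in any way, such that $2X\cx\sum_{i\le m}S^i_{\tau_i}$. Then
\[
v_r(\mu)\le C(r)\,m^2\Big(1+\max_i\|\tau_i\|_r\Big)\qquad\text{for all }r\ge1 .
\]
\end{itemize}
In particular, with the infimum taken over all solutions of \eqref{eq:SEP},
\[
\frac{v_r(\mu)}{C(r)}\ \le\ 1+\inf\max_{i\le k}\|\tau_i\|_r\ \le\ C\,v_r(\mu).
\]
\end{theorem}

\begin{remark}
The same quantity is the time that a \emph{single} walk needs in order to dominate $\mu$ in convex order. The lower bound is (ii) with $m=2$ and two equal stopped walks. For the upper bound, (i) and convexity give $X\cx k_0S^1_{\tau_1}$. A one-dimensional walk has mean absolute value at least $\sqrt{n/3}$ at time $n$, so conditioning on signs (chosen at random at zero) gives $k_0\xi\cx S_{3k_0^2}$. Convex order is preserved by independent sums and by mixtures. Hence $X\cx S_\tau$ for a blind time $\tau\eqd3k_0^2\tau_1$.

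Applying both bounds to the law of $S_\tau$ itself, we get a consequence for optimal stopping. For every convex reward $f$, every cost $\gamma\ge0$ and every stopped walk with $\tau\ge1$ and $\bE\tau<\infty$,
\[
\bE\big[f(S_\tau)-C\gamma\tau\big]\le\sup_{n\ge1}\big(\bE f(S_n)-\gamma n\big).
\]
So, whatever the number of tables, watching the game is worth at most a constant factor in the cost of playing. For moderately growing functions of a norm, comparisons between stopping times and independent times go back to \citet{Klass}.
\end{remark}

\begin{remark}
For $r=1$ the times in (i) can be taken Markovian, in the sense of \citet{HHOZ}, instead of blind. Given a stopped walk with $\bE\tau<\infty$, let $p(x)=\bP(S_\tau=x)$ and $h(x)=\bE\sum_{t\le\tau}\mathbf 1_{\{S_t=x\}}$. Stop at each visit to $x$ with probability $\rho(x)=p(x)/h(x)$, where $0/0=1$. This is the local rule of \citet{LW}. If $\Pi$ is the transition matrix, $h$ solves $h=\delta_0+((1-\rho)h)\Pi$, and the expected numbers of visits under the new rule form the least nonnegative solution. So the new time has mean at most $\bE\tau$, and its stopped law is at most $p$, hence equal to $p$. Only the stopped positions enter \eqref{eq:SEP}, so each walk can be replaced in this way.
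\end{remark}

\begin{remark}
We have not determined the least $k$ for which Theorem~\ref{thm:main} holds. Our value is large, and Section~\ref{se:two} shows only that $k\ge3$. Unlike the one-dimensional embeddings of \citet{HHOZ}, our coupling is not given by a formula, although the law of the stopping times is.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}(i)}

If $X$ were centered given $V$, we could apply Theorem~\ref{thm:bounded} conditionally. We reduce to this case by writing $X=Y+(X-Y)$, where $Y$ carries the conditional means from each scale to the scale below it. To do so, we first make the probabilities of the scales decrease geometrically.

Let $b=\lceil16\,\bE V\rceil$ and $n_j=4^jb$ for $j\ge0$. Let $J=\min\{j\ge0:V\le n_j\}$ and $p_j=\bP(J=j)$. For $j\ge1$ put
\[
w_j=\sum_{l\ge j}3^{l-j}p_l .
\]
Since $V>n_l/4$ on $\{J=l\}$ for $l\ge1$, we have for every $r\ge1$
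\begin{equation}\label{eq:w}
\sum_{j\ge1}w_jn_j^r=\sum_{l\ge1}p_ln_l^r\sum_{j=1}^l(3/4^r)^{l-j}\le4\sum_{l\ge1}p_ln_l^r\le4^{r+1}\bE V^r .
\end{equation}
Taking $r=1$ and using $n_j\ge4b$, we get $\sum_{j\ge1}w_j\le1/4$. Put $w_0=1-\sum_{j\ge1}w_j$. Then $w_j\ge3w_{j+1}$ for all $j\ge0$. Also $w_j\ge p_j$ for $j\ge1$, and so $p_0\ge w_0\ge3/4$.

Define a label $L$ as follows. On $\{J\ge1\}$ let $L=J$. On $\{J=0\}$, using independent randomness, let $L=j\ge1$ with probability $(w_j-p_j)/p_0$ and $L=0$ with probability $w_0/p_0$. Then $\bP(L=j)=w_j$. The law of $X$ given $L=j$ is a mixture of its laws given $V=v$ with $v\le n_j$, so it satisfies the two bounds in \eqref{eq:hyp} with $n=n_j$.

Let $B_j=\bE[X;L\ge j]$, and let $y_j=2B_j/w_j$, with $y_j=0$ if $w_j=0$. Then $y_0=0$, and
\[
|B_j|\le\sqrt2\sum_{l\ge j}w_l\sqrt{n_l}\le3\sqrt2\,w_j\sqrt{n_j},\qquad\text{so}\qquad|y_j|\le9\sqrt{n_j}.
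\]
Given $L=j$, and independently of $X$, choose
\[
(M,\epsilon)=\begin{cases}(j,+1)&\text{with probability }1/2,\\ (j+1,-1)&\text{with probability }w_{j+1}/(2w_j),\\ (0,+1)&\text{with the remaining probability.}\end{cases}
\]
For $j\ge1$ both events $\{M=j,\ \epsilon=\pm1\}$ have probability $w_j/2$. Hence $M\eqd L$, and $\epsilon y_M$ is centered given $M$. On the other hand, for $j\ge0$,
\[
\bE[\epsilon y_M;L=j]=B_j-B_{j+1}=\bE[X;L=j],
\]
so $X-\epsilon y_M$ is centered given $L$.

Let $Y\in\bZ^d$ be obtained by independent unbiased roundings of the coordinates of $\epsilon y_M$. Given $(L,M,\epsilon)$, the rounding error is centered, has maximum norm at most $1$, and has $\psi$-norm at most $C$. Therefore $Y$ given $M=j$, and $X-Y$ given $L=j$, are centered vectors in $\bZ^d$. Both have maximum norm at most $n_j+18\sqrt{n_j}+1$ and $\psi$-norm at most $19\sqrt{n_j}+C$. Both therefore satisfy \eqref{eq:hyp} with $n=C_2n_j$, for a universal integer $C_2$.

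Apply Theorem~\ref{thm:bounded} to each of these conditional laws. Sample walks $S^1,\dots,S^{k_0}$ from the resulting conditional law given $(M,Y)$, and walks $S^{k_0+1},\dots,S^k$ from the resulting conditional law given $(L,X-Y)$. Set $\tau_i=C_2n_M$ for $i\le k_0$ and $\tau_i=C_2n_L$ for $i>k_0$. Then
\[
\sum_{i\le k_0}S^i_{\tau_i}=2Y,\qquad\sum_{i>k_0}S^i_{\tau_i}=2(X-Y).
\]
Each $S^i$ is a walk conditionally on every value of $\tau_i$, so $\tau_i$ is blind. Finally, \eqref{eq:w} and $b\le17\,\bE V$ give $\|n_L\|_r\le b+16\|V\|_r\le33\|V\|_r$.\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Let $(S,\tau)$ be a copy of one of the $m$ stopped walks, chosen uniformly and independently at time $0$. It is a stopped walk with $\|\tau\|_r\le\max_i\|\tau_i\|_r$. By convexity, $X':=X/m\cx2X/m\cx S_\tau$. If $V$ is a clock for $X'$, then $m^2V$ is a clock for $X$. So it suffices to find a clock $V$ for $X'$ with $\bE V^r\le C(r)(1+\bE\tau^r)$.

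By the theorem of \citet{Strassen}, we may realize $X'$ on an extension of the space of $(S,\tau)$ so that $X'=\bE[S_\tau\mid X']$. Let $R=\bE[\tau\mid X']$, and define
\[
A_0=\{R\le1\},\qquad A_j=\{4^{j-1}<R\le4^j\}\quad(j\ge1),\qquad a_j=\bP(A_j).
\]
Put $u_0=0$, $u_l=4^l$ for $l\ge1$, and $\pi_l=\bP(\tau>u_l)$. By Jensen's inequality $\bE R^r\le\bE\tau^r$, and hence
\begin{equation}\label{eq:sums}
\sum_{j\ge0}4^{jr}a_j+\sum_{l\ge0}4^{lr}\pi_l\le C(r)(1+\bE\tau^r).
\end{equation}
Since $|S_\tau|_\infty\le\tau$, we have $|X'|_\infty\le4^j$ on $A_j$. It remains to bound $s_j$, the $\psi$-norm of $X'$ under $\bP(\,\cdot\mid A_j)$, for those $j$ with $a_j>0$.

Fix such a $j$, and cut $[0,\tau]$ at the times $\tau\wedge u_1,\dots,\tau\wedge u_j$. For $l=0,\dots,j$, let $\Delta_l$ be the increment of $S$ over the piece starting at $\tau\wedge u_l$, and let $\delta_l$ be the length of this piece. For $l<j$ we have $\delta_l\le4^{l+1}$, and $\delta_j\le\tau$. So $\bE[\delta_l\mid X']\le4^{l+1}$ on $A_j$ for all $l\le j$.

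For $\theta\in\bR^d$ let $\mathcal E=\exp(\ip{\theta}{\Delta_l}-|\theta|^2\delta_l/2)$. On $\{\tau\le u_l\}$ we have $\mathcal E=1$. The process $\exp(\ip{\theta}{S_t-S_{u_l}}-|\theta|^2(t-u_l)/2)$, $t\ge u_l$, is a nonnegative supermartingale, so $\bE[\mathcal E;\tau>u_l]\le\pi_l$. Thus $\bE[\mathcal E;A_j]\le a_j+\pi_l$. Let $Z_l=\bE[\Delta_l\mid X']$ and $\lambda_{jl}=\log(1+\pi_l/a_j)$. Jensen's inequality conditionally on $X'$ gives
\[
\bE\big[e^{\ip{\theta}{Z_l}}\mid A_j\big]\le\exp\big(\lambda_{jl}+2\cdot4^{l}|\theta|^2\big).
\]
Since $X'=\sum_{l\le j}Z_l$, it follows from \eqref{eq:psi2} that
\[
s_j\le C\sum_{l=0}^j2^l\big(1+\lambda_{jl}^{1/2}\big).
\]

Define $V=4^j\vee\lceil s_j^2\rceil$ on $A_j$. The law of $X'$ given $V=v$ is a mixture of laws satisfying \eqref{eq:clock}, so $V$ is a clock for $X'$. By Jensen's inequality for the weights $2^{l-j}$, whose sum over $l\le j$ lies between $1$ and $2$,
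\[
\bE V^r\le C(r)\sum_{j:\,a_j>0}4^{jr}a_j\Big(1+\sum_{l\le j}2^{l-j}\lambda_{jl}^r\Big).
\]
Let $\alpha=1/(4r)$. Since $\log^r(1+x)\le C(r)x^\alpha$ for $x\ge0$,
\begin{align*}
2^{l-j}\,4^{jr}a_j\lambda_{jl}^r&\le C(r)\,2^{(l-j)/2}\,(4^{jr}a_j)^{1-\alpha}(4^{lr}\pi_l)^{\alpha}\\
&\le C(r)\,2^{(l-j)/2}\big(4^{jr}a_j+4^{lr}\pi_l\big).
\end{align*}
Summing over all pairs $l\le j$ and using \eqref{eq:sums} gives $\bE V^r\le C(r)(1+\bE\tau^r)$.\qed

\section{Examples}\label{se:examples}

In dimension one, every clock satisfies $\bE[|X|^{2r}\mid V]\le(2rV)^r$. So $v_r(\mu)$ is comparable to $1+\|X\|_{2r}^2$, and Theorem~\ref{thm:main} agrees with the classical moment bounds for the SEP. The next two examples concern high dimensions.

\subsection{Binary codes}

Let $X\in\{-1,1\}^d$ have $2m$-wise independent uniform coordinates, where $2\le2m\le d$. Its mean and covariance are those of a sign vector and $|X|^2=d$, whatever the value of $m$. The embedding time nevertheless depends strongly on $m$.

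The even moments of $\ip{\theta}{X}$ up to order $2m$ are those of $\ip{\theta}{\xi}$. So for $|\theta|=1$ we have $\|\ip{\theta}{X}\|_p\le\sqrt{2p}$ when $2\le p\le2m$, and $\|\ip{\theta}{X}\|_p\le\sqrt d$ for all $p$. Hence $\|X\|_\psi^2\le d/m$, and Theorem~\ref{thm:bounded} solves \eqref{eq:SEP} at the deterministic time $\lceil d/m\rceil$.

Conversely, suppose $X$ takes values in a set $F\subset\{-1,1\}^d$. For every clock $V$, the usual bound on a maximum of subgaussian variables gives
\[
d\le\bE\Big[\max_{x\in F}\ip{x}{X}\ \Big|\ V\Big]\le C\sqrt{Vd\log|F|}.
\]
By the Gilbert--Varshamov bound, $X$ can be taken uniform on a linear code $F$ with $\log|F|\le Cm\log(ed/m)$. For such a code, Theorem~\ref{thm:main} gives
\[
\frac{d}{Cm\log(ed/m)}\ \le\ 1+\inf\max_{i\le k}\bE\tau_i\ \le\ \frac{Cd}{m}.
\]
If $m$ is a small fixed multiple of $d$, the code is an exponentially small part of the cube. Yet twice its uniform element is exactly a sum of a bounded number of sign vectors.

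\subsection{Two walks are not enough}\label{se:two}

Let $X$ be uniform on $\{-2,2\}^d$. It satisfies \eqref{eq:hyp} with $n=4$, so $k_0$ walks reach $2X$ in four steps, in every dimension. Suppose that two stopped walks do so, that is, $S^1_{\tau_1}+S^2_{\tau_2}\in\{-4,4\}^d$. We use a parity argument similar to the one given for Gaussian variables by \citet{LSS}. Let
\[
f(s)=\frac1d\sum_{j=1}^d\cos(\pi s_j/4).
\]
Then $f(S^1_{\tau_1})=-f(S^2_{\tau_2})$, so one of these two numbers is nonpositive. At a fixed time $t$, the variable $f(S_t)$ has mean $2^{-t/2}$ and variance at most $1/d$, so $\bP(f(S_t)\le0)\le2^t/d$. Summing over $t\le n$ and over both walks gives
\[
\bP(\tau_1\vee\tau_2\le n)\le2^{n+2}/d .
\]
Thus $\tau_1\vee\tau_2>\log_2d-3$ with probability at least $1/2$, and no dimension-free bound holds for one or two walks.

\end{document}
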